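# A short proof of leapfrogging for planar vortex patches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassainia, Hmidi and Masmoudi proved that most leapfrogging orbits of four point vortices can be desingularized into vortex patches that leapfrog for all time. We give a short, self-contained proof. We parametrize the boundary so that fluid particles move along it with constant parameter speed. The linearized equation is then triangular and its transport part has constant coefficients, so no reducibility theory is needed. The ordinary Newton method in an algebra of analytic Fourier series completes the construction.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$ and consider the Euler equations
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega .$$
Two point vortices $z_1,z_2$ of circulation $\pi$, with mirror images $\bar z_1,\bar z_2$ of circulation $-\pi$, move by
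$$\dot z_k=\frac i2\Big(\frac1{\bar z_k-\bar z_{3-k}}-\frac1{\bar z_k-z_k}-\frac1{\bar z_k-z_{3-k}}\Big),\qquad z_{1,2}(0)=\tfrac i2(y_0\pm\xi_0).\tag{1}$$
Gröbli [5] and Love [10] showed that the two pairs leapfrog when $0<\xi_0<y_0/\sqrt2$. The motion is then periodic up to translation, with a period $T=T(\xi_0)$.

**Theorem.** *Let $y_0>0$, $I=[\xi_*,\xi^*]\subset(0,y_0/\sqrt2)$ and $0<\kappa<\frac12$. There are $\varepsilon_0,C>0$ such that for every $\varepsilon\in(0,\varepsilon_0)$ there is a compact set $\mathcal C_\varepsilon\subset I$, with $|I\setminus\mathcal C_\varepsilon|\le C\varepsilon^\kappa$, having the following property. For each $\xi_0\in\mathcal C_\varepsilon$ the Euler equations have a global solution*
$$\omega(t)=\varepsilon^{-2}\big(\mathbf 1_{D_{t,1}}+\mathbf 1_{D_{t,2}}-\mathbf 1_{\overline{D_{t,1}}}-\mathbf 1_{\overline{D_{t,2}}}\big),\qquad D_{t,k}=z_k(t)+\varepsilon O_{t,k},$$
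*where the bar is complex conjugation, such that*
$$O_{t,2}=O_{t+T/2,1},\qquad O_{t+T,1}=O_{t,1}\qquad(t\in\mathbb R).$$
*The domain $O_{t,1}$ is simply connected and has area $\pi$. Its boundary is a real-analytic polar graph, with radius at angle $\vartheta$ equal to*
$$1+\varepsilon^2\operatorname{Re}\Big\{\frac{e^{2i\vartheta}}{(z_1-z_2)^2}-\frac{e^{2i\vartheta}}{(z_1-\bar z_1)^2}-\frac{e^{2i\vartheta}}{(z_1-\bar z_2)^2}\Big\}+O(\varepsilon^{3-\kappa}).\tag{2}$$

The set $\mathcal C_\varepsilon$ is Cantor-like in the usual sense: it is what remains of $I$ after countably many resonance zones are removed.

**Previous work.** The existence statement, with $|I\setminus\mathcal C_\varepsilon|\to0$, and the expansion (2) are due to Hassainia, Hmidi and Masmoudi [6, Theorem 1.1 and the remarks after it]. To our knowledge theirs is the only proof; see the survey [3]. They write the boundary as a polar graph and run a Nash–Moser scheme in Sobolev spaces. The linearized operator contains a transport term with variable coefficients. At every Nash–Moser step this term is straightened by two changes of variables, the second built by a separate KAM iteration, and the nonlocal terms are conjugated and expanded again. The related later constructions [2, 4, 7] also rely on Nash–Moser schemes and on reduction of the linearized operator.

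**What is new.** The contribution is the proof. We solve for the particle motion on the boundary together with its shape. Two exact identities (Lemma 3) then split the linearized equation into a normal and a tangential equation, both with constant-coefficient transport.

- The KAM reduction, both changes of variables and all operator conjugations disappear.
- The equation is a convergent power series in a Banach algebra. No tame estimates, smoothing operators, frequency truncations or extensions in the parameter are needed. The small divisors are handled by one Newton iteration.
- The monodromy analysis of the translation modes, with its exceptional parameter set, is replaced by two monotonicity properties valid for every leapfrogging orbit (Lemma 1).

The analytic boundaries and the explicit rate $\varepsilon^\kappa$ are by-products. These comparisons refer to the arXiv version of [6].

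**Credit.** From [6] we keep the half-period symmetry, the use of a refined first approximation, and the form of the nonresonance conditions. We also keep the observation that a remainder smoothing in space can be treated by a Neumann series. No result of [6] is used. Triangularizing a linearized invariance equation by means of the tangent vector is a classical device of finite-dimensional KAM theory [1, 8, 9]. Reversibility and weighted Lipschitz norms are also standard there. From fluid mechanics we use only the contour integral for the velocity of a patch and the existence of the Yudovich flow [11, Chapter 8].

## 2. Notation

Put $\gamma=\varepsilon^{2+\kappa}$, so that $\varepsilon^{5/2}\ll\gamma\ll\varepsilon^2$. We always assume that $\varepsilon$ is small. Constants, including those in $\lesssim$ and $O(\cdot)$, depend only on $y_0,I,\kappa$. For $X,Y\in\mathbb C$ write $X\cdot Y=\operatorname{Re}(\bar XY)$ and $X\wedge Y=\operatorname{Im}(\bar XY)$.

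Our functions are defined on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\le3$, and depend on $\xi_0$ in a compact set $\mathcal O\subset I$. For $0\le\sigma\le1$ set
$$|f|_\sigma=\sum_{n\in\mathbb Z^d}|\hat f_n|e^{\sigma|n|},\qquad \|f\|_\sigma=\sup_{\mathcal O}|f|_\sigma+\gamma\sup_{\xi_0\ne\xi_0'}\frac{|f(\xi_0)-f(\xi_0')|_\sigma}{|\xi_0-\xi_0'|},$$
where $|n|=\sum|n_i|$. The norm $\|f\|_\sigma^+$ is defined in the same way with the extra weight $(1+|n|)^2$. Both are Banach algebra norms. For numbers depending on $\xi_0$ we omit $\sigma$.

A Fourier multiplier whose symbol satisfies $\|m_n\|\le A(1+|n|)^p$ obeys
$$\Big\|\sum m_n\hat f_ne^{in\cdot x}\Big\|_{\sigma-\delta}\le C_pA\,\delta^{-p}\|f\|_\sigma\qquad(0<\delta\le\sigma).\tag{3}$$
When $p=0$, no loss in $\sigma$ is needed.

Call $f$ *even* if $f(-x)=\overline{f(x)}$ and *odd* if $f(-x)=-\overline{f(x)}$. For real functions these are the usual notions, and products follow the usual rule. Conjugation and $\operatorname{Re}$ preserve parity. Differentiation, multiplication by $i$, and $\operatorname{Im}$ reverse it.

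## 3. The point vortices

Scaling lengths by $y_0$ and time by $y_0^2$, assume for the moment that $y_0=1$. Write $z_1-z_2=\eta+i\xi$ and $z_1+z_2=x+i$. Then (1) becomes
$$\dot\eta=-\frac{\xi(1+\eta^2)}{(\xi^2+\eta^2)(1-\xi^2)},\qquad \dot\xi=\frac{\eta(1-\xi^2)}{(\xi^2+\eta^2)(1+\eta^2)},\qquad \dot x=\frac1{1-\xi^2}+\frac1{1+\eta^2}.$$
The quantity $m=\frac{\xi^2}{1-\xi^2}+\frac{\eta^2}{1+\eta^2}=\frac{\xi_0^2}{1-\xi_0^2}\in(0,1)$ is conserved. With $A=1+m\cos^2\psi$ and $B=1-m\sin^2\psi$, substitution shows that the solution is
$$\xi=\sqrt{m/A}\,\cos\psi,\quad \eta=-\sqrt{m/B}\,\sin\psi,\quad \dot\psi=\frac{(AB)^{3/2}}m,\quad \dot x=2+m\cos2\psi,$$
with $\psi(0)=x(0)=0$. Consequently
$$z_k(-t)=-\overline{z_k(t)},\qquad z_k(t+T/2)=z_{3-k}(t)+L/2,\tag{4}$$
where the period $T$ and the drift $L$ are
$$T=\int_0^{2\pi}F\,d\psi,\qquad L=\int_0^{2\pi}\Big(1+\frac m2\cos2\psi\Big)F\,d\psi,\qquad F=m(AB)^{-3/2}.$$
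For general $y_0$ we have $m=\xi_0^2/(y_0^2-\xi_0^2)$, and these two integrals are multiplied by $y_0^2$ and $y_0$ respectively.

**Lemma 1.** *For $0<m<1$ we have $\partial_mT>0$ and $\partial_m(L^2/T)>0$. Hence the map $(\xi_0,y_0)\mapsto(T,L)$ has invertible differential.*

*Proof.* Take $y_0=1$. The first claim follows from $m\,\partial_m\log F\ge1-\frac32\,m\cos^2\psi/A\ge\frac14$.

Since $AB=1+m\cos2\psi-\frac{m^2}4\sin^22\psi$, pairing $\psi$ with $\psi+\frac\pi2$ gives $\int F\cos2\psi\,d\psi<0$. Thus $L<T$.

Next, $\eta\dot\xi-\xi\dot\eta=B\sin^2\psi+A\cos^2\psi=\dot x-1$. So $2L-T$ is twice the area enclosed by the orbit of $(\eta,\xi)$. These orbits are nested, which gives $2\partial_mL\ge\partial_mT$. Therefore
$$\partial_m(L^2/T)=LT^{-2}(2T\partial_mL-L\,\partial_mT)\ge LT^{-2}(T-L)\,\partial_mT>0.$$
Finally, $L^2/T$ depends only on $m$. A variation with $\delta T=\delta L=0$ therefore has $\delta m=0$, and then $\delta y_0=0$. ∎

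Return to the given $y_0$. Let $\nu=2\pi/T$ and $\varphi=\nu t$; a dot now also means $\nu\partial_\varphi$. By Lemma 1, $|d\nu/d\xi_0|\gtrsim1$ on $I$.

We rotate the plane by $-\pi/2$. The vortices become $p_k=-iz_k$ and $p_{k+2}=-\bar p_k$ for $k=1,2$, with signs $s_1=s_2=1$ and $s_3=s_4=-1$. Put
$$q_k=p_1-p_k,\qquad g_n=\sum_{k=2}^4s_k\,\bar q_k^{\,-n},\qquad\text{so that}\quad \dot p_1=\tfrac i2g_1 .$$
By (4), $q_2,q_3,q_4$ are even $2\pi$-periodic functions of $\varphi$. They do not vanish and are analytic in $(\varphi,\xi_0)$. Fix $\sigma_0\in(0,\frac12]$ such that $\|q_k^{\pm1}\|_{2\sigma_0}\lesssim1$ on $I$ for $k\ge2$. From now on $\sigma\le\sigma_0$.

A function $f$ attached to the first vortex has four symmetric copies:
$$f_1=f,\qquad f_2=f(\varphi+\pi,\cdot),\qquad f_3=-\bar f_1,\qquad f_4=-\bar f_2 .$$
We use this convention for the letters $f,c,Z,h,b,v$. It preserves norms and parity. For perturbations with this symmetry, the linearization of (1) is
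$$\mathcal Pc=\dot c+\frac i2\sum_{k=2}^4s_k\frac{\bar c-\bar c_k}{\bar q_k^{\,2}} .$$

**Lemma 2.** *For every odd $f(\varphi)$ with $\|f\|_\sigma<\infty$ there is a unique even periodic $c(\varphi)$ with $\mathcal Pc=f$. It satisfies $\|c\|_\sigma\lesssim\|f\|_\sigma$.*

*Proof.* Fix $\xi_0$. Consider $\mathcal P$ from even functions, normed by $|c|_\sigma+|\partial_\varphi c|_\sigma$, to odd functions, normed by $|f|_\sigma$. It is a compact perturbation of $\nu\partial_\varphi$, hence Fredholm of index zero.

Suppose $\mathcal Pc=0$. Then $(c_1,c_2)$ is a periodic solution of the variational equation along $(p_1,p_2)$. Since $c$ is even, its initial values $c(0),c(\pi)$ are real. As $p_{1,2}(0)=\frac12(y_0\pm\xi_0)$, this solution is the derivative of $(p_1,p_2)$ along some variation of $(\xi_0,y_0)$. Differentiating $p_k(t+T)=p_k(t)-iL$ and using the periodicity of $c$ gives
$$\dot p_k\,\delta T=-i\,\delta L\qquad(k=1,2).$$
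Since $\dot p_1\not\equiv\dot p_2$, we get $\delta T=\delta L=0$. Lemma 1 gives $c=0$, so $\mathcal P$ is invertible.

By compactness of $I$, $|c|_0\lesssim|f|_0$ uniformly in $\xi_0$. The equation gives $|\partial_\varphi c|_\sigma\le C(|f|_\sigma+|c|_\sigma)$, while $|c|_\sigma\le e^N|c|_0+N^{-1}|\partial_\varphi c|_\sigma$ for every $N>0$. Taking $N=2C$ bounds $\mathcal P^{-1}$ uniformly in $\sigma$. The Lipschitz bound in $\xi_0$ follows from the resolvent identity. ∎

Evenness matters here. The operator $\mathcal P$ annihilates the odd functions $\dot p_1$ and $i$, which come from translations in time and along the symmetry axis.

## 4. The equation and two identities

Let $w=e^{i\theta}$ and $v=e^{i\alpha}$. A prime denotes the derivative in $\theta$ or $\alpha$. We write $\langle\cdot\rangle$ for the mean in $\theta$ and $\langle\cdot\rangle_\alpha$ for the mean in $\alpha$. Inside $\langle\cdot\rangle_\alpha$, functions with subscript $k$ are evaluated at $\alpha$ and the others at $\theta$.

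We seek the four boundaries in the form $p_k+\varepsilon Z_k(\varphi,\cdot)$. The unknown $Z(\varphi,\theta)$ is even and close to $w$, and it encloses area $\pi$:
$$\langle Z\wedge Z'\rangle=1.\tag{5}$$
A patch of unit vorticity induces the velocity $-\frac1{2\pi}\oint\log|x-y|\,dy$. So the velocity at $p_1+\varepsilon Z$ is $-\varepsilon^{-1}\mathcal SZ'$, where
$$\mathcal Sf=\sum_{k=1}^4\langle G_kf_k\rangle_\alpha,\qquad G_k=\log\big|q_k+\varepsilon Z(\varphi,\theta)-\varepsilon Z_k(\varphi,\alpha)\big|.$$
The reversed orientation of $Z_3,Z_4$ accounts for their negative vorticity.

We introduce an unknown real number $\Omega$ and require that each curve $t\mapsto p_1(t)+\varepsilon Z(\nu t,\theta+\Omega t/\varepsilon^2)$ be a particle path. This is the equation
$$E(Z,\Omega):=DZ+\varepsilon\dot p_1+\mathcal SZ'=0,\qquad D=\varepsilon^2\nu\,\partial_\varphi+\Omega\,\partial_\theta .\tag{6}$$

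A solution of (6) gives a solution of the Euler equations. Indeed, the first boundary moves with the fluid. The vorticity is odd under reflection in the symmetry axis, and by (4) a time shift of $T/2$ translates it and exchanges the two pairs. So all four boundaries move with the fluid. The velocity is log-Lipschitz and divergence free, and its flow therefore transports the four patches. Undoing the rotation, $O_{t,1}$ is the interior of the curve $iZ(\nu t,\cdot)$.

### Structure of $E$

Write $E=DZ+U+W$, where $U=\langle G_1Z_1'\rangle_\alpha$ is the self-interaction. Define $Qh=\dfrac{h(\theta)-h(\alpha)}{w-v}$. For $j\ge1$,
$$Qw^j=\sum_{r=0}^{j-1}w^rv^{j-1-r},\qquad Q\bar w^j=-\sum_{r=1}^j\bar w^r\bar v^{\,j+1-r}.\tag{7}$$
Hence $\|Qh\|_\sigma+\|\partial_\theta Qh\|_\sigma\lesssim\|h\|_\sigma^+$. For $Z$ near $w$, the function $QZ$ is near $1$, so $Z(\varphi,\cdot)$ is an embedding and
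$$G_1=\log\varepsilon+\log|w-v|+\operatorname{Re}\log QZ,\qquad \big\langle v^j\log|w-v|\big\rangle_\alpha=-\frac{w^j}{2|j|}\quad(j\ne0).\tag{8}$$
The constant $\log\varepsilon$ plays no role, because we apply $\mathcal S$ only to functions of zero mean.

For $k\ge2$, expand $G_k$ in powers of $Z_k$ and $\bar Z_k$. Since $\langle Z_k^nZ_k'\rangle_\alpha=0$, we get
$$W=\frac{i\varepsilon}2g_1-\sum_{k=2}^4\sum_{n\ge1}\frac{\varepsilon^n\,\langle\bar Z_k^nZ_k'\rangle_\alpha}{2n\,(\bar q_k+\varepsilon\bar Z)^n}.\tag{9}$$
The moments with $n=1$ depend only on the area, because $\langle\bar ZZ'\rangle=i\langle Z\wedge Z'\rangle$. Under (5) they equal $is_k$.

Formulas (8) and (9) express $U$ and $E$ through convergent power series and bounded linear maps. So on a fixed ball $\|Z-w\|_\sigma^+\le r_0$, $\|\Omega\|\le1$, both are smooth maps from the norm $\|\cdot\|^+_\sigma$ to the norm $\|\cdot\|_\sigma$. **Their first two derivatives are bounded uniformly in $\varepsilon,\sigma,\mathcal O$.** We write $d$ for the differential in $Z$. By (9),
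$$\|dW[h]\|_\sigma\lesssim\varepsilon^2\|h\|_\sigma^+\qquad\text{if }\ \langle h\wedge Z'\rangle=0,\tag{10}$$
since such an $h$ preserves the area to first order.

If $Z$ is even, then $\mathcal S$ preserves parity and $E$ is odd. Moreover, (5) implies
$$\langle E\wedge Z'\rangle=0.\tag{11}$$
Indeed, $\langle\dot Z\wedge Z'\rangle$ is half the time derivative of $\langle Z\wedge Z'\rangle$, and both the velocity and the constant field $\dot p_1$ have zero flux through a closed curve.

The next lemma replaces the reducibility theory.

**Lemma 3.** *Let $h$ be smooth, $b=h\wedge Z'$, and let $a$ be smooth and real. Then*
$$dE[h]\wedge Z'=\mathcal Nb+E'\wedge h,\qquad\text{where}\quad\mathcal Nb=Db+(\mathcal Sb)',\tag{12}$$
$$dE[aZ']=(Da)Z'+aE'.\tag{13}$$

*Proof.* Let $V=\mathcal SZ'$. First replace $\log|x|$ by $\frac12\log(|x|^2+r^2)$, so that all kernels are smooth. Let $n_k$ be the gradient of $G_k$ with respect to the point $Z(\theta)$. Then $\partial_\theta G_k=n_k\cdot Z'$ and $\partial_\alpha G_k=-n_k\cdot Z_k'$, and
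$$V'=\sum_k\langle(n_k\cdot Z')Z_k'\rangle_\alpha,\qquad dV[h]=\sum_k\big\langle(n_k\cdot(h-h_k))Z_k'+G_kh_k'\big\rangle_\alpha .$$
Integration by parts gives $dV[h]=J_1+J_2$, with
$$J_1=\sum_k\langle(n_k\cdot h)Z_k'\rangle_\alpha,\qquad J_2=\sum_k\big\langle(n_k\cdot Z_k')h_k-(n_k\cdot h_k)Z_k'\big\rangle_\alpha .$$
If $h=aZ'$, each $h_k$ is a real multiple of $Z_k'$. Then $J_2=0$ and $J_1=aV'$, which proves (13).

For (12), use the identity
$$(n\cdot X)(Y\wedge H)+(n\cdot Y)(H\wedge X)+(n\cdot H)(X\wedge Y)=0,$$
valid for all plane vectors. Apply it to $(X,Y,H)=(h,Z_k',Z')$. Since $\langle n_k\cdot Z_k'\rangle_\alpha=0$, it gives $J_1\wedge Z'=V'\wedge h$. Apply it next to $(h_k,Z_k',Z')$. Since $h_k\wedge Z_k'=b_k$, it gives $J_2\wedge Z'=(\mathcal Sb)'$. Adding $Dh\wedge Z'=Db+DZ'\wedge h$ proves (12).

Now let $r\to0$. The logarithm is integrable and $|n_1|\,|h(\theta)-h(\alpha)|$ is bounded. So $V$, $\mathcal Sb$ and $dV[h]$ converge pointwise and boundedly, and both identities pass to the limit in the sense of distributions. ∎

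## 5. A first approximation

Let $\mu$ be the mean of $|g_2|^2$ in $\varphi$. Let $\beta$ be the real odd periodic function with $\dot\beta=\mu-|g_2|^2$, and put $\zeta=e^{i(\theta+\varepsilon^2\beta)}$. Define
$$Z^{(0)}=\rho\,\big(\zeta+a_1\bar\zeta+a_2\bar\zeta^2+a_3\bar\zeta^3\big),\qquad \Omega^{(0)}=\tfrac12-\varepsilon^4\mu,$$
where
$$a_1=\varepsilon^2g_2-2i\varepsilon^4\dot g_2,\quad a_2=-\tfrac12\varepsilon^3g_3,\quad a_3=\tfrac13\varepsilon^4g_4,\quad \rho=\Big(1-\sum_jj|a_j|^2\Big)^{-1/2}.$$
Then $Z^{(0)}$ is even and satisfies (5). Also $\rho=1+O(\varepsilon^4)$ and, in the norm $\|\cdot\|^+_{\sigma_0}$ on $I$,
$$Z^{(0)}=w+\varepsilon^2(i\beta w+g_2\bar w)+O(\varepsilon^3).\tag{14}$$

**Lemma 4.** *On $I$ we have $\|E(Z^{(0)},\Omega^{(0)})\|_{\sigma_0}\lesssim\varepsilon^5$.*

*Proof.* Write $Z=Z^{(0)}$, and let $\equiv$ denote equality modulo $O(\varepsilon^5)$. Since $D\zeta=i(\frac12-\varepsilon^4|g_2|^2)\zeta$, the choice of the $a_j$ gives
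$$DZ\equiv\tfrac i2\big[(\rho-2\varepsilon^4|g_2|^2)\zeta-\varepsilon^2g_2\bar\zeta+\varepsilon^3g_3\bar\zeta^2-\varepsilon^4g_4\bar\zeta^3\big].$$

To compute $U$, put $\chi=\zeta(\varphi,\alpha)$ and $\Lambda=\log\frac{Z(\theta)-Z(\alpha)}{\rho(\zeta-\chi)}$. By (7), $\Lambda$ contains only negative powers of $\chi$, its coefficient of $\bar\chi$ is $-\sum a_j\bar\zeta^j$, and $\Lambda=-a_1\bar\zeta\bar\chi+O(\varepsilon^3)$. Up to a function of $\varphi$, the kernel $G_1$ is $\log|\zeta-\chi|+\frac12\Lambda+\frac12\bar\Lambda$. Averaged against $Z'(\alpha)/\rho=i\chi-i\sum ja_j\bar\chi^j$, these three terms give
$$-\tfrac i2\zeta+\tfrac i2\sum a_j\bar\zeta^j,\qquad-\tfrac i2\sum a_j\bar\zeta^j,\qquad\tfrac i2|a_1|^2\zeta+O(\varepsilon^5).$$
Hence
$$U\equiv\tfrac i2\big(-\rho+\varepsilon^4|g_2|^2\big)\zeta .$$

In (9), the moments with $n=2$ are $O(\varepsilon^3)$, because up to that order $Z$ changes sign under $\theta\mapsto\theta+\pi$. Those with $n=3,4$ are $O(\varepsilon^2)$, because they vanish for $Z=w$. So only $n=1$ contributes, and
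$$W\equiv\tfrac i2\big[\varepsilon^2g_2\bar Z-\varepsilon^3g_3\bar Z^2+\varepsilon^4g_4\bar Z^3\big]\equiv\tfrac i2\big[\varepsilon^4|g_2|^2\zeta+\varepsilon^2g_2\bar\zeta-\varepsilon^3g_3\bar\zeta^2+\varepsilon^4g_4\bar\zeta^3\big].$$
The expressions for $DZ$, $U$ and $W$ add up to zero. ∎

## 6. The normal equation

Let $\sigma\in[\sigma_0/2,\sigma_0]$. Call $(Z,\Omega)$ *admissible* on $(\sigma,\mathcal O)$ if $Z$ is even and satisfies (5), $\Omega$ is real, and
$$\|Z-Z^{(0)}\|_\sigma^++\|\Omega-\Omega^{(0)}\|\le\varepsilon^{5/2}.$$
In particular, the Lipschitz constant of $\Omega$ in $\xi_0$ is $O(\varepsilon^{5/2}/\gamma)=o(1)$.

There are two families of divisors:
$$d^{\,\iota}_{\ell j}=\varepsilon^2\nu\ell+\Omega j-\tfrac\iota2\operatorname{sgn}j,\qquad \iota\in\{0,1\},\quad\ell\in\mathbb Z,\quad|j|>\iota .$$
Call $\Omega$ *nonresonant* at $\xi_0$ if all of them satisfy
$$|d^{\,\iota}_{\ell j}|\ge\gamma|j|^{-5}.\tag{15}$$

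Abbreviate $d=d^{\,\iota}_{\ell j}$. We have $|j|/5\le|\Omega j-\frac\iota2\operatorname{sgn}j|\le|j|$. Hence, for a large constant $C_1$, we have $|d|\gtrsim\varepsilon^2|\ell|+|j|$ outside the cone
$$\Gamma=\{(\ell,j):\ |j|/C_1\le\varepsilon^2|\ell|\le C_1|j|\}.$$
So (15) holds automatically outside $\Gamma$. Inside $\Gamma$, the bound $|d\nu/d\xi_0|\gtrsim1$ gives
$$|d(\xi_0)-d(\xi_0')|\gtrsim|j|\,|\xi_0-\xi_0'|\qquad(\xi_0,\xi_0'\in\mathcal O).\tag{16}$$

The Lipschitz constant of $d$ is always $O(\varepsilon^2|\ell|+|j|)$. If (15) holds on $\mathcal O$, it follows that $\|1/d\|\lesssim1$ outside $\Gamma$ and $\|1/d\|\lesssim\gamma^{-1}|j|^{11}$ inside. Inside $\Gamma$ we also have $|j|\lesssim|\ell|$ and $\gamma^{-1}\le\varepsilon^{-4}\lesssim\ell^2$. Thus in all cases
$$\|1/d\|\lesssim\gamma^{-1}|j|^{11}\qquad\text{and}\qquad\|1/d\|\lesssim(1+|\ell|)^{13}.\tag{17}$$
The first bound loses nothing in $\ell$, and will be used for the normal equation. The second loses nothing in $\varepsilon$, and will be used for the tangential equation.

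For a number $X\ge0$, write
$$f\prec X\qquad\text{if}\qquad\|f\|_{\sigma-\delta}\le C\delta^{-C}X\quad\text{for all }0<\delta\le\sigma .$$
Such bounds can be multiplied. By (3), they are preserved by derivatives and by multipliers of polynomial growth.

**Lemma 5.** *Let $(Z,\Omega)$ be admissible and nonresonant on $\mathcal O$. For every real odd $f$ with $\langle f\rangle=0$ there is a real even $b$ with $\langle b\rangle=0$ such that $\mathcal Nb=f$ and $b\prec\gamma^{-1}\|f\|_\sigma$.*

*Proof.* By admissibility, $Z$ satisfies (14) with error $O(\varepsilon^{5/2})$. Terms of $G_k$ that are independent of $\theta$, or of $\alpha$, do not contribute to $(\mathcal Sb)'$. Up to such terms, and up to remainders whose $\theta$-derivatives have norm $O(\varepsilon^{5/2})$, formula (8) and Taylor expansion give
$$G_1\simeq\log|w-v|-\varepsilon^2\operatorname{Re}(g_2\bar w\bar v),\qquad G_k\simeq\varepsilon^2\operatorname{Re}\big(\bar w\bar v_k/\bar q_k^{\,2}\big)\quad(k\ge2).$$
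By (8), $D$ and the logarithmic kernel together act on $e^{i(\ell\varphi+j\theta)}$, $|j|\ge2$, as multiplication by $i\,d^1_{\ell j}$. On the modes $j=\pm1$ they act as $\varepsilon^2\nu\partial_\varphi+(\Omega-\frac12)\partial_\theta$.

Write the part of $b$ in the modes $\pm1$ as $\operatorname{Re}(c\bar w)$, with $c(\varphi)$ even. Then $\langle v_kb_k\rangle_\alpha=\frac12s_kc_k$. So the kernels of order $\varepsilon^2$ contribute
$$-\frac{\varepsilon^2}2\,\partial_\theta\operatorname{Re}\Big(\bar w\sum_{k=2}^4s_k\frac{\bar c-\bar c_k}{\bar q_k^{\,2}}\Big)=\varepsilon^2\operatorname{Re}\big((\mathcal Pc-\dot c)\,\bar w\big).$$
Therefore $\mathcal N=\mathcal N_0+\mathcal R$. Here $\mathcal N_0$ is the multiplier $i\,d^1_{\ell j}$ on the modes $|j|\ge2$, and
$$\mathcal N_0\operatorname{Re}(c\bar w)=\varepsilon^2\operatorname{Re}\big((\mathcal Pc)\bar w\big),\qquad\mathcal Rb=\sum_k\langle R_kb_k\rangle_\alpha,\qquad\|R_k\|_\sigma\lesssim\varepsilon^{5/2}.$$
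The term $(\Omega-\frac12)\partial_\theta$ on the modes $\pm1$ has been included in the kernel $R_1$. Both $\mathcal N$ and $\mathcal N_0$, and hence $\mathcal R$, map real even functions of zero mean to real odd functions of zero mean.

By Lemma 2 and the first bound in (17), $\mathcal N_0^{-1}f\prec\gamma^{-1}\|f\|_\sigma$. For the same reasons, the coefficient of $w^j$ in $\mathcal N_0^{-1}f$ has $\|\cdot\|_\sigma$-norm $O(\gamma^{-1}|j|^{11}\|f\|_\sigma)$. The coefficient of $v^{-j}$ in $R_k$ has norm at most $e^{-\sigma|j|}\|R_k\|_\sigma$. Hence
$$\|\mathcal R\mathcal N_0^{-1}f\|_\sigma\le C\,\frac{\varepsilon^{5/2}}\gamma\sum_j|j|^{11}e^{-\sigma_0|j|/2}\,\|f\|_\sigma\le\tfrac12\|f\|_\sigma .$$
Take $b=\mathcal N_0^{-1}(1+\mathcal R\mathcal N_0^{-1})^{-1}f$, the last inverse being given by a Neumann series. ∎

## 7. The Newton step

**Lemma 6.** *There is a constant $M\geq1$ with the following property. Let $(Z,\Omega)$ be admissible on $(\sigma,\mathcal O)$ and nonresonant on $\mathcal O$. Suppose that*
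$$\|E(Z,\Omega)\|_\sigma\le\gamma^2x,\qquad0<\delta\le\sigma,\qquad M\delta^{-M}x\le1 .$$
*Then there are an even $\tilde Z$ satisfying (5) and a real $\tilde\Omega$, defined on $\mathcal O$, such that*
$$\|\tilde Z-Z\|^+_{\sigma-\delta}+\|\tilde\Omega-\Omega\|\le M\delta^{-M}\gamma x,\qquad\|E(\tilde Z,\tilde\Omega)\|_{\sigma-\delta}\le M\delta^{-M}\gamma^2x^2 .$$

*Proof.* **Normal correction.** The function $E\wedge Z'$ is real and odd, and it has zero mean by (11). Lemma 5 gives $b\prec\gamma x$ with $\mathcal Nb=-E\wedge Z'$. Put $h_\perp=-ib/\overline{Z'}$. This function is even, and $h_\perp\wedge Z'=b$. By (12), $(E+dE[h_\perp])\wedge Z'=E'\wedge h_\perp$. Equivalently,
$$E+dE[h_\perp]=\tau Z'-i\,\frac{E'\wedge h_\perp}{\overline{Z'}},\qquad\tau=\operatorname{Re}\frac{E+dE[h_\perp]}{Z'}.\tag{18}$$
The function $\tau$ is real and even, and $\tau\prec\gamma x$.

We claim that its mean in $\theta$ is smaller:
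$$\langle\tau\rangle\prec\varepsilon^2\gamma x.\tag{19}$$
Indeed, $Z-w$ and the coefficients of $D-\frac12\partial_\theta$ are $O(\varepsilon^2)$. Also $E\prec\varepsilon^2\gamma x$, and $dW[h_\perp]\prec\varepsilon^2\gamma x$ by (10). Hence
$$\tau-\operatorname{Re}\frac{\frac12(bw)'+dU(w)[bw]}{iw}\prec\varepsilon^2\gamma x .$$
The map $U$ commutes with rotations of the plane and with translations in $\theta$. So the subtracted term is a linear function of $b$ that commutes with translations in $\theta$. Since $\langle b\rangle=0$, its mean is zero. This proves (19).

**Tangential correction.** Let $-\hat\Omega$ be the mean of $\tau$ over $\mathbb T^2$. Solve
$$Da=-\tau-\hat\Omega$$
by Fourier series, with $a$ of zero mean over $\mathbb T^2$. Then $a$ is real and odd. For $j\ne0$ the divisors are $d^0_{\ell j}$, and we use the second bound in (17). For $j=0$ they are $\varepsilon^2\nu\ell$, and we use (19). It follows that $a\prec\gamma x$ and $\hat\Omega\prec\gamma x$.

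Put $h=h_\perp+aZ'$. Then $h$ is even and $h\prec\gamma x$. By (13) and (18),
$$E+dE[h]+\hat\Omega Z'=aE'-i\,\frac{E'\wedge h_\perp}{\overline{Z'}}\prec\gamma^3x^2.\tag{20}$$

**Restoring the area.** Since $\langle h\wedge Z'\rangle=\langle b\rangle=0$, we have $\langle(Z+h)\wedge(Z+h)'\rangle=1+\langle h\wedge h'\rangle$. Set
$$\tilde Z=(1+\langle h\wedge h'\rangle)^{-1/2}(Z+h),\qquad\tilde\Omega=\Omega+\hat\Omega .$$
For $M$ large, the assumption $M\delta^{-M}x\le1$ makes $h$, $\langle h\wedge h'\rangle$ and $\hat\Omega$ at most $\gamma$ in the norm $\|\cdot\|^+_{\sigma-\delta}$. So $\tilde Z$ is well defined, is even, satisfies (5), and lies in the ball where $E$ has bounded derivatives. In the same norm, $\tilde Z-Z-h$ is at most $C\delta^{-C}\gamma^2x^2$. The first estimate follows. The second follows from (20) and Taylor's formula, since $\partial_\Omega E=Z'$. ∎

## 8. Proof of the theorem

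**Iteration.** Put $\delta_n=2^{-n-2}\sigma_0$ and $\sigma_{n+1}=\sigma_n-\delta_n$, so that $\sigma_n$ decreases to $\sigma_0/2$. Fix $K\ge4$ with $M\delta_n^{-M}\le K^{n+1}$ for all $n\ge0$.

By Lemma 4, the initial error is at most $\gamma^2x_0$ with $x_0=C\varepsilon^{1-2\kappa}$. Take $\varepsilon$ so small that
$$x_0\le K^{-3},\qquad2K\gamma x_0\le\varepsilon^{5/2}.$$
This is possible because $\gamma x_0=C\varepsilon^{3-\kappa}$. Let $x_n=K^{-2n}x_0$ and $\mathcal O_0=I$.

Suppose that $(Z^{(n)},\Omega^{(n)})$ is admissible on $(\sigma_n,\mathcal O_n)$ and has error at most $\gamma^2x_n$. Define the compact set
$$\mathcal O_{n+1}=\{\xi_0\in\mathcal O_n:\ \Omega^{(n)}\text{ is nonresonant at }\xi_0\}.$$
Since $M\delta_n^{-M}x_n\le K^{1-n}x_0\le K^{-2}$, Lemma 6 applies on $\mathcal O_{n+1}$. It gives $(Z^{(n+1)},\Omega^{(n+1)})$ with error at most $\gamma^2K^{-2}x_n=\gamma^2x_{n+1}$, and
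$$\|Z^{(n+1)}-Z^{(n)}\|^+_{\sigma_{n+1}}+\|\Omega^{(n+1)}-\Omega^{(n)}\|\le K^{1-n}\gamma x_0\le4^{-n}\gamma.\tag{21}$$
The corrections sum to at most $2K\gamma x_0\le\varepsilon^{5/2}$. So the new pair is admissible and the induction continues.

On $\mathcal C_\varepsilon=\bigcap_n\mathcal O_n$ the iterates converge to a solution $(Z,\Omega)$ of (5) and (6), with
$$\|Z-Z^{(0)}\|^+_{\sigma_0/2}\lesssim\varepsilon^{3-\kappa}.$$
By Section 4, this gives a solution of the Euler equations with the required form, symmetry, period and area. The curve $iZ(\nu t,\cdot)$ is analytic and $C^1$-close to the unit circle, so it is a polar graph. By (14),
$$|Z|=1+\varepsilon^2\operatorname{Re}(\bar g_2w^2)+O(\varepsilon^{3-\kappa}),$$
and the polar angle of $iZ$ satisfies $e^{i\vartheta}=iw+O(\varepsilon^2)$. Since $iq_2,iq_3,iq_4$ equal $z_1-z_2$, $z_1-\bar z_1$, $z_1-\bar z_2$, this is (2).

**Measure.** Let $d^{(n)}$ denote a divisor formed with $\Omega^{(n)}$. Each point of $\mathcal O_n\setminus\mathcal O_{n+1}$ satisfies, for some $\iota$ and some $(\ell,j)\in\Gamma$,
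$$|d^{(n)}|<\gamma|j|^{-5}.$$
For fixed $(\iota,\ell,j)$, such points form a set of measure $O(\gamma|j|^{-6})$, by (16).

If $n\ge1$, these points were nonresonant at the previous step. By (21) they also satisfy
$$\gamma|j|^{-5}\le|d^{(n-1)}|\le\gamma|j|^{-5}+4^{1-n}\gamma|j|.$$
By (16) again, they form a set of measure $O(\gamma4^{-n})$. So for every $n\ge0$, the measure removed by one divisor is at most
$$C\gamma\min(|j|^{-6},4^{-n})\le C\gamma\,2^{-n}|j|^{-3}.$$
For each $j$, the cone $\Gamma$ contains $O(\varepsilon^{-2}|j|)$ values of $\ell$. Therefore
$$|I\setminus\mathcal C_\varepsilon|\lesssim\gamma\varepsilon^{-2}\sum_{n\ge0}2^{-n}\sum_{j\ne0}|j|^{-2}\lesssim\varepsilon^\kappa .$$
This completes the proof. ∎
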